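\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\U}{\mathsf U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Kleitman's theorem for permutations: optimal double balls and the Erd\H{o}s--Ko--Rado theorem for the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kleitman, a union of two adjacent balls is a largest subset of the Boolean cube with a given odd diameter. Buzaglo and Etzion asked whether such double balls are also optimal for permutations of $[n]$ under the Kendall $\tau$-metric, and proved this for diameter three. We answer their question affirmatively for every $n$ and every odd diameter smaller than $\binom n2$.

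As in the recent vector-space theorem of Lv and Xu, we bound the layers of a family in complementary pairs, which leaves one middle layer. For this layer we prove an exact Erd\H{o}s--Ko--Rado theorem: for every $k\le\frac12\binom n2$, a star is a largest family of permutations with $k$ inversions in which any two members share an inversion. Hence every level in the lower half of the weak Bruhat lattice has the Erd\H{o}s--Ko--Rado property, which Fishel, Hurlbert, Kamat and Meagher proved for $k\le3$ and for $n$ large in terms of $k$. The main new ingredient is that the unweighted up operator of the weak order satisfies the Hodge--Riemann relations.
\end{abstract}

\section{Introduction}

The isodiametric problem in a finite metric space asks how many points a set of given diameter can have. In coding theory such sets are called anticodes, and large anticodes give upper bounds on the size of codes. Exact answers are known mostly for product spaces, such as Hamming spaces and grids~\cite{AK,BL}. The model for these results is Kleitman's solution of a problem of Erd\H{o}s.

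\begin{theorem}[Kleitman~\cite{Kl}]\label{thm:Kleitman}
Suppose that $0\le d<n$ and that any two members of $\mathcal F\subseteq2^{[n]}$ have symmetric difference of size at most $d$. Then $|\mathcal F|\le\sum_{i=0}^t\binom ni$ if $d=2t$, and $|\mathcal F|\le\sum_{i=0}^t\binom ni+\binom{n-1}t$ if $d=2t+1$.
\end{theorem}

The two bounds are attained by a ball and by a union of two balls with adjacent centers. Completing work of Liao, Liu and Yan, Lv and Xu~\cite{LX} recently obtained the full analogue for subspaces of $\mathbb F_q^n$. They cut a family into layers by dimension, bound two complementary layers together by the size of one full layer, and in odd diameter bound the extra layer by an Erd\H{o}s--Ko--Rado theorem. In this paper we carry that scheme over to the symmetric group.

Let $S_n$ be the group of permutations of $[n]$, composed from right to left. Put $s_i:=(i\ \,i+1)$ and $N:=\binom n2$. For $u\in S_n$, let
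\[
\Inv(u):=\{(i,j):i<j,\ u(i)>u(j)\},\qquad \ell(u):=|\Inv(u)|.
\]
The \emph{Kendall $\tau$-distance} between $u$ and $v$ is
\[
\Delta(u,v):=|\Inv(u)\triangle\Inv(v)|=\ell(uv^{-1}).
\]
This is the distance in the graph of the permutohedron, in which $u$ is adjacent to $s_1u,\dots,s_{n-1}u$. The \emph{weak order}, or weak Bruhat lattice, orders $S_n$ by inclusion of inversion sets. The conventions of~\cite{BE,FHKM} are obtained from ours by inverting all permutations.

Write $\mathcal S(k):=\{u\in S_n:\ell(u)=k\}$. For $\mathcal F\subseteq S_n$, let $\mathcal F(k):=\mathcal F\cap\mathcal S(k)$, and let $\diam(\mathcal F)$ be the largest distance between two members of $\mathcal F$. The roles of $\binom nk$ and $\binom{n-1}k$ are played by the coefficients of
\[
\sum_kM_kq^k:=\prod_{j=2}^n(1+q+\dots+q^{j-1}),\qquad
\sum_kM'_kq^k:=\prod_{j=3}^n(1+q+\dots+q^{j-1}).
\]
Thus $M_k=|\mathcal S(k)|=M'_k+M'_{k-1}$. For $1\le i<n$, define the \emph{star}
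\[
\mathcal T_i(k):=\{u\in\mathcal S(k):(i,i+1)\in\Inv(u)\}.
\]
The map $u\mapsto us_i$ matches the permutations without the inversion $(i,i+1)$ to those with it, and raises $\ell$ by one. Hence $|\mathcal T_i(k)|=M'_{k-1}$.

Let $\mathcal B(u,t)$ be the ball of radius $t$ about $u$. A \emph{double ball} is a set $\mathcal B(u,v,t):=\mathcal B(u,t)\cup\mathcal B(v,t)$ with $\Delta(u,v)=1$. It has diameter at most $2t+1$. Right multiplications are isometries, so every double ball is isometric to one of the form
\[
\mathcal B(\id,s_i,t)=\mathcal S(0)\cup\dots\cup\mathcal S(t)\cup\mathcal T_i(t+1).
\]

Buzaglo and Etzion~\cite{BE} used double balls to bound the size of rank modulation codes of even minimum distance. They proved that double balls are optimal in diameter three, and asked whether they are optimal in every odd diameter smaller than $N$; see~\cite[Section~IV]{BE}. The problem of optimal anticodes is raised again in~\cite{JR}, and the double-ball bound is discussed in the recent paper~\cite{AJMR}. Our first theorem settles the question.

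\begin{theorem}\label{thm:main}
Let $n\ge3$ and $t\ge0$, with $d=2t+1<N$. If $\mathcal F\subseteq S_n$ and $\diam(\mathcal F)\le d$, then
\[
|\mathcal F|\le\sum_{i=0}^tM_i+M'_t .
\]
Every double ball of radius $t$ attains this bound.
\end{theorem}

In particular, no other anticode improves the code--anticode bound of~\cite{BE} for even minimum distance.

Parity matters here. In even diameter the pairing of layers uses up the whole family and already shows that balls are optimal; see the end of Section~\ref{sec:main}. In the cube, the odd case follows from the even case by splitting a family according to parity and deleting a coordinate. The permutohedron has no coordinate to delete, and the layer left over by the pairing has to be bounded directly. This requires the following analogue of the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. Call $\mathcal A\subseteq S_n$ \emph{intersecting} if $\Inv(u)\cap\Inv(v)\ne\varnothing$ for all $u,v\in\mathcal A$.

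\begin{theorem}\label{thm:ekr}
Let $n\ge3$ and $1\le k\le N/2$. If $\mathcal A\subseteq\mathcal S(k)$ is intersecting, then
\[
|\mathcal A|\le M'_{k-1}.
\]
Every star $\mathcal T_i(k)$ attains this bound.
\end{theorem}

The range is best possible, since for $N/2<k<N$ the whole layer is intersecting and is larger than a star. Theorem~\ref{thm:ekr} is also a special case of Theorem~\ref{thm:main}, because $\mathcal A\cup\mathcal B(\id,k-1)$ has diameter at most $2k-1$.

Fishel, Hurlbert, Kamat and Meagher~\cite{FHKM} studied families in which any two members have a nontrivial meet in the weak order, that is, share an inversion of the special form $(i,i+1)$. They proved that stars are largest among such subfamilies of $\mathcal S(k)$ when $k\le3$, and when $n$ is large in terms of $k$. Theorem~\ref{thm:ekr} gives their bound on every level up to the middle, under a weaker intersection hypothesis.

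For subspaces, the layer estimates needed in~\cite{LX} come from known theorems on highly symmetric graphs. The layers $\mathcal S(k)$ have no comparable symmetry, and we use positivity from algebraic geometry in its place. Let $w_0$ be the permutation $i\mapsto n+1-i$, and call $\bar u:=w_0u$ the \emph{antipode} of $u$. Its inversion set is the complement of $\Inv(u)$. On the real vector space with basis $S_n$, define an operator and a symmetric bilinear form by
\[
\U u:=\sum_{\substack{v\in\mathcal S(\ell(u)+1)\\ \Inv(v)\supseteq\Inv(u)}}v,
\qquad
\langle u,v\rangle:=\begin{cases}1,&\text{if }v=\bar u,\\0,&\text{otherwise.}\end{cases}
\]
Let $\R\mathcal S(k)$ denote the span of $\mathcal S(k)$.

\begin{theorem}\label{thm:HR}
Let $n\ge3$ and $0\le k\le N/2$. Then the following hold.
\begin{enumerate}
\item[\textup{(1)}] The map $\U^{N-2k}:\R\mathcal S(k)\to\R\mathcal S(N-k)$ is bijective.
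\item[\textup{(2)}] If $0\ne f\in\R\mathcal S(k)$ and $\U^{N-2k+1}f=0$, then $(-1)^k\langle\U^{N-2k}f,f\rangle>0$.
\end{enumerate}
\end{theorem}

The use of the hard Lefschetz theorem in the extremal theory of posets goes back to Stanley~\cite{St80}. For a weighted version of $\U$, the analogue of~(1) was conjectured by Stanley~\cite{St17} and proved by Gaetz and Gao~\cite{GG1}; see also~\cite{HPSW}. That weighted operator is not self-adjoint for the antipodal form. The operator $\U$ is self-adjoint, and it is the sign information in~(2) that bounds intersecting families.

In the cube and in the subspace lattice, double balls are the only extremal families of odd diameter $d$ once the diameter of the space is at least $d+2$~\cite{Fr,LX}. We do not classify the extremal families for permutations, but we show that the corresponding statement is false.

\begin{prop}\label{prop:nonunique}
Let $n\ge6$, and suppose that $N$ is odd. For $d=N-2$, the bound in Theorem~\ref{thm:main} is attained by a family that is not a double ball.
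\end{prop}

Section~\ref{sec:tools} develops the tools that lead to the inequality for complementary layers. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from this inequality and Theorem~\ref{thm:ekr}. Section~\ref{sec:ekr} derives Theorem~\ref{thm:ekr} from Theorem~\ref{thm:HR}, which is proved in Section~\ref{sec:HR}. Section~\ref{sec:nonunique} contains the proof of Proposition~\ref{prop:nonunique}.

\section{Useful tools}\label{sec:tools}

We first compress a family into an ideal of the Bruhat order. We then encode permutations by Schubert polynomials, and use this encoding to compare complementary layers of an ideal. Throughout, we use the identity
\begin{equation}\label{eq:antipode}
\Delta(\bar u,v)=N-\Delta(u,v).
\end{equation}

\subsection{Compression and normalization of the family}

If $i<j$ and $u(i)>u(j)$, then $u\cdot(i\ j)$ has fewer inversions than $u$. The \emph{Bruhat order} $\le$ is generated by these relations $u\cdot(i\ j)<u$, and an \emph{ideal} is a nonempty family closed downwards in this order. We need three standard facts~\cite[Chapters~1 and~2]{BB}. Every word in $s_1,\dots,s_{n-1}$ has a reduced subword with the same product. Given a reduced word for $u$, we have $v\le u$ if and only if $v$ is the product of one of its subwords. Finally, $u\mapsto\bar u$ reverses the Bruhat order.

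The first lemma is the usual two-point symmetrization, which in the cube is the compression used by Kleitman~\cite{Kl}.

\begin{lemma}\label{lem:compress}
For every nonempty $\mathcal F\subseteq S_n$ there is an ideal $\mathcal I$ with $|\mathcal I|=|\mathcal F|$ and $\diam(\mathcal I)\le\diam(\mathcal F)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Fix $\tau=(i\ j)$ with $i<j$. Call $u$ \emph{low} if $u(i)<u(j)$, and \emph{high} otherwise. If $u$ and $v$ are low, then
\begin{equation}\label{eq:reflect}
\Delta(u,v)<\Delta(u\tau,v).
\end{equation}
Indeed, $u\tau v^{-1}$ arises from $uv^{-1}$ by exchanging the entries in positions $v(i)<v(j)$, and these entries are $u(i)<u(j)$.

Form $\mathcal F'$ by replacing each high $u\in\mathcal F$ with $u\tau$, provided that $u\tau\notin\mathcal F$. Then $|\mathcal F'|=|\mathcal F|$. We check that $\Delta(u,v)\le\diam(\mathcal F)$ for $u,v\in\mathcal F'$. This is clear if both lie in $\mathcal F$. If neither does, then $u\tau,v\tau\in\mathcal F$ and $\Delta(u,v)=\Delta(u\tau,v\tau)$. Now let $u\notin\mathcal F$ and $v\in\mathcal F$, so that $u$ is low and $u\tau\in\mathcal F$. If $v$ is low, apply~\eqref{eq:reflect}. If $v$ is high, then $v\tau\in\mathcal F$ because $v$ was not replaced, and again $\Delta(u,v)=\Delta(u\tau,v\tau)$.

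A step that changes the family decreases $\sum_{u\in\mathcal F}\ell(u)$. Repeating such steps therefore leads to a family that no transposition changes, and this family is an ideal.
\end{proof}

For $j\ge0$, put $\mathcal N_j(\mathcal I):=\bigcup_{u\in\mathcal I}\mathcal B(u,j)$.

\begin{lemma}\label{lem:neighborhood}
Let $\mathcal I$ be an ideal with $\diam(\mathcal I)\le d<N$, and put $r:=N-d$. Then $\mathcal N_{r-1}(\mathcal I)$ is an ideal, and it contains no antipode of a member of $\mathcal I$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:neighborhood}]
Each $v\in\mathcal N_{r-1}(\mathcal I)$ is the product of at most $r-1$ letters followed by a reduced word for some $u\in\mathcal I$. Any $z\le v$ is the product of a subword of this word. Hence $z=z_1z_2$ with $\ell(z_1)\le r-1$ and $z_2\le u$, which gives $z\in\mathcal N_{r-1}(\mathcal I)$. The second assertion holds because~\eqref{eq:antipode} gives $\Delta(\bar u,v)\ge r$ for all $u,v\in\mathcal I$.
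\end{proof}

\subsection{Schubert polynomials}

Let $S_n$ permute the variables of $\R[x_1,\dots,x_n]$, and let $\partial_if:=(f-s_if)/(x_i-x_{i+1})$. For a reduced word $w=s_{i_1}\cdots s_{i_m}$, put $\partial_w:=\partial_{i_1}\cdots\partial_{i_m}$. With $x^\rho:=\prod_ix_i^{n-i}$, the \emph{Schubert polynomial} of $w$ is $\Sch_w:=\partial_{w^{-1}w_0}x^\rho$. Let $P$ be the span of the monomials dividing $x^\rho$. The following facts can be found in~\cite{Mac}.
\begin{enumerate}
\item[(S1)] The operator $\partial_w$ does not depend on the reduced word. Moreover, $\partial_u\partial_v=\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and $\partial_u\partial_v=0$ otherwise.
\item[(S2)] We have $\partial_i(fg)=(\partial_if)g+(s_if)\partial_ig$ and $\partial_{w_0}f=\sum_{w\in S_n}\sgn(w)\,wf\big/\prod_{i<j}(x_i-x_j)$.
\item[(S3)] The polynomials $\Sch_w$ form a basis of $P$, and $\Sch_w$ is homogeneous of degree $\ell(w)$. Also $\Sch_{\id}=1$ and $\Sch_{s_i}=x_1+\dots+x_i$.
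\item[(S4)] If $w(i)>w(i+1)$, then $\partial_i\Sch_w=\Sch_{ws_i}$. The coefficient of $\Sch_w$ in $f\in P$ is the constant term of $\partial_wf$.
\end{enumerate}

We represent $u\in S_n$ by
\[
f_u:=\Sch_{\bar u}=\partial_{u^{-1}}x^\rho,
\]
which has degree $N-\ell(u)$. For $\mathcal F\subseteq S_n$, let $P[\mathcal F]$ be the span of $\{f_u:u\in\mathcal F\}$. Consider the operators
\[
\nabla:=\sum_{i=1}^n\frac{\partial}{\partial x_i},\qquad
E:=\sum_{i=1}^n\Bigl((n-i)x_i-x_i^2\frac{\partial}{\partial x_i}\Bigr),\qquad
\omega f:=x^\rho f(x_1^{-1},\dots,x_n^{-1}).
\]
All three preserve $P$, and $\nabla$ and $E$ are nilpotent on $P$. Part~(1) of the next lemma is due to Hamaker, Pechenik, Speyer and Weigandt~\cite{HPSW}. The $\mathfrak{sl}_2$-action and part~(2) are due to Gaetz and Gao~\cite{GG1,GG2}. We give short proofs in our conventions.

\begin{lemma}[cf.~\cite{GG1,GG2,HPSW}]\label{lem:operators}
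Let $u\in S_n$, and let $f\in P$ be homogeneous of degree $m$.
\begin{enumerate}
\item[\textup{(1)}] $\nabla f_u=\sum_{i:\,\ell(s_iu)>\ell(u)}(n-i)f_{s_iu}$.
\item[\textup{(2)}] $Ef_u$ is a linear combination of the $f_v$ with $v\le u$.
\item[\textup{(3)}] $(\nabla E-E\nabla)f=(N-2m)f$ and $e^{\nabla}e^{-E}e^{\nabla}f=(-1)^{N-m}\omega f$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:operators}]
The derivation $\nabla$ commutes with $s_i$ and kills $x_i-x_{i+1}$, so it commutes with $\partial_i$. Since $\partial_ix^\rho=x^\rho/x_i$, we have $\nabla x^\rho=\sum_{i<n}(n-i)\partial_ix^\rho$. Applying $\partial_{u^{-1}}$ and using (S1) gives~(1).

For~(2), write $E=L-D$, where $L=\sum_j(n-j)x_j$ and $D=\sum_jx_j^2\,\partial/\partial x_j$. For every polynomial $g$,
\[
\partial_i(Lg)=g+(L-x_i+x_{i+1})\partial_ig,\qquad
\partial_iDg=D\partial_ig+(x_i+x_{i+1})\partial_ig.
\]
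The first identity is (S2), and the second follows by applying $D$ to $g-s_ig=(x_i-x_{i+1})\partial_ig$. Hence
\[
\partial_iE=E\partial_i+1-2x_i\partial_i .
\]
Use this relation to move $E$ through a reduced word for $w$, and then use (S2) to move all polynomial factors to the left. Each resulting product of divided differences comes from a subword, so
\[
\partial_wE=E\partial_w+\sum_{v\le w}p_v\partial_v
\]
for some polynomials $p_v$. Polynomials in the image of $E$ have constant term zero. By (S4), the coefficient of $\Sch_w$ in $E\Sch_z$ therefore vanishes unless $z\le w$. Passing to antipodes gives~(2).

Both $\nabla$ and $E$ are sums of operators in the separate variables, so it suffices to check~(3) in one variable $x$ with degree bound $b$. There $\nabla x^a=ax^{a-1}$ and $Ex^a=(b-a)x^{a+1}$, and the commutator multiplies $x^a$ by $b-2a$. Also $e^\nabla x^a=(1+x)^a$ and $e^{-E}x^a=x^a(1-x)^{b-a}$. Thus the three exponentials act in turn as
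\[
x^a\mapsto(1+x)^a\mapsto(1-x)^{b-a}\mapsto(-x)^{b-a}.\qedhere
\]
\end{proof}

We next relate $\omega$ to the antipode. The two lemmas below express a triangularity property that is closely related to the orders on weights studied by Watanabe~\cite[Section~6]{Wa}. Given $p\in[n]$, let $w'\in S_{n-1}$ be the permutation whose entries have the same relative order as $w(1),\dots,w(n)$ with $w(p)$ deleted. Let $\hat x_p$ be the list $x_1,\dots,x_n$ with $x_p$ deleted.

\begin{lemma}\label{lem:peel}
Let $n\ge2$, $w\in S_n$ and $p\in[n]$.
\begin{enumerate}
\item[\textup{(1)}] If $w(p)=1$, then $x_1\cdots x_{p-1}$ divides $\Sch_w$, and $\Sch_w|_{x_p=0}=x_1\cdots x_{p-1}\Sch_{w'}(\hat x_p)$.
\item[\textup{(2)}] If $w(p)=n$, then $\deg_{x_i}\Sch_w<n-i$ for all $i<p$, and the coefficient of $x_p^{n-p}$ in $\Sch_w$ is $\Sch_{w'}(\hat x_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
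We prove~(1) by downward induction on $p$. For $p=n$ we have $\Sch_w=x_1\cdots x_{n-1}\Sch_{w'}$, since this holds for $w_0$ and is preserved by $\partial_1,\dots,\partial_{n-2}$. For $p<n$, put $v:=ws_p$, so that $v(p+1)=1$ and $\Sch_w=\partial_p\Sch_v$. By induction $x_1\cdots x_p$ divides $\Sch_v$, and hence $x_1\cdots x_{p-1}$ divides $\Sch_w$. Furthermore,
\[
\Sch_v|_{x_p=0}=0,\qquad (s_p\Sch_v)|_{x_p=0}=x_1\cdots x_{p-1}x_{p+1}\Sch_{w'}(\hat x_p).
\]
Substituting these into the definition of $\partial_p$ proves~(1).

We prove~(2) by upward induction. For $p=1$ we have $\Sch_w=x_1^{n-1}\Sch_{w'}(\hat x_1)$, since this holds for $w_0$ and is preserved by $\partial_2,\dots,\partial_{n-1}$. Now suppose that $w(p+1)=n$, let $w'$ be obtained by deleting this entry, and put $v:=ws_p$. Then $\Sch_w=\partial_p\Sch_v$, and the degree bounds for $i<p$ pass from $\Sch_v$ to $\Sch_w$. By induction,
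\[
\Sch_v=x_p^{n-p}\Sch_{w'}(\hat x_p)+g,\qquad\deg_{x_p}g<n-p,
\]
and both summands have degree less than $n-p$ in $x_{p+1}$. The polynomial $\partial_p(x_p^ax_{p+1}^b)$ has degree less than $\max\{a,b\}$ in each variable, and for $a>b$ its coefficient of $x_{p+1}^{a-1}$ is $x_p^b$. Thus $\deg_{x_p}\Sch_w<n-p$. Moreover, $\partial_pg$ does not contribute to the coefficient of $x_{p+1}^{n-p-1}$ in $\Sch_w$, and the first summand contributes $\Sch_{w'}(\hat x_{p+1})$.
\end{proof}

\begin{lemma}\label{lem:antipodal}
Let $0\ne f\in P$, and write $f=\sum_wa_w\Sch_w$ and $\omega f=\sum_wb_w\Sch_w$. Then $a_wb_{\bar w}\ne0$ for some $w\in S_n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:antipodal}]
We use induction on $n$, the case $n=1$ being trivial. Put
\[
p:=\min\{w^{-1}(1):a_w\ne0\},\qquad p^*:=\min\{w^{-1}(n):b_w\ne0\}.
\]
By Lemma~\ref{lem:peel}(1), we have $f|_{x_i=0}=0$ for $i<p$, whereas
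\[
f|_{x_p=0}=x_1\cdots x_{p-1}\,g(\hat x_p),\qquad g:=\sum_{w(p)=1}a_w\Sch_{w'}\ne0.
\]
By Lemma~\ref{lem:peel}(2), the coefficient of $x_i^{n-i}$ in $\omega f$ is zero for $i<p^*$. For $i=p^*$ it is $g^*(\hat x_{p^*})$, where
\[
g^*:=\sum_{w(p^*)=n}b_w\Sch_{w'}\ne0.
\]
Now $\omega$ maps the monomials not involving $x_i$ bijectively to those in which $x_i$ has exponent $n-i$. Hence $p=p^*$, and
\[
g^*(\hat x_p)=\prod_{i<p}x_i^{n-1-i}\prod_{i>p}x_i^{n-i}\cdot g(\hat x_p^{-1}).
\]
This says that $g^*$ is the image of $g$ under the operator $\omega$ for $S_{n-1}$. By induction, there is $z\in S_{n-1}$ such that $\Sch_z$ occurs in $g$ and $\Sch_{\bar z}$ occurs in $g^*$. Take $w$ with $w(p)=1$ and $w'=z$. Then $\bar w(p)=n$ and $(\bar w)'=\bar z$, so $a_wb_{\bar w}\ne0$.
\end{proof}

\subsection{Complementary layers}

The diameter condition enters through the following injectivity statement. It plays the role of Katona's intersecting shadow theorem~\cite{Ka}.

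\begin{lemma}\label{lem:injective}
Let $\mathcal I$ be an ideal with $\diam(\mathcal I)\le d<N$, and put $r:=N-d$. Then $\nabla^r$ is injective on $P[\mathcal I]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:injective}]
Suppose not. Since $P[\mathcal I]$ is graded, it contains a homogeneous $f\ne0$ with $\nabla^rf=0$. Let
\[
T:=\mathrm{span}\{E^a\nabla^jf:a\ge0,\ 0\le j\le r-1\}.
\]
This space is invariant under $E$. For $a\ge1$, the commutation relation in Lemma~\ref{lem:operators}(3) shows that $\nabla E^a\nabla^jf$ differs from $E^a\nabla^{j+1}f$ by a scalar multiple of $E^{a-1}\nabla^jf$. As $\nabla^rf=0$, the space $T$ is also invariant under $\nabla$. The second identity in Lemma~\ref{lem:operators}(3) now gives $\omega f\in T$.

Put $\mathcal N:=\mathcal N_{r-1}(\mathcal I)$. Lemma~\ref{lem:operators}(1) shows that $\nabla^jf\in P[\mathcal N]$ for $j\le r-1$. Since $\mathcal N$ is an ideal, Lemma~\ref{lem:operators}(2) shows that $E$ preserves $P[\mathcal N]$. Therefore $\omega f\in T\subseteq P[\mathcal N]$. By Lemma~\ref{lem:antipodal}, some $u\in\mathcal I$ has $\bar u\in\mathcal N$, contrary to Lemma~\ref{lem:neighborhood}.
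\end{proof}

We obtain the counterpart of the complementary-layer bound in~\cite{LX}. Because the family has been compressed, the two indices add up to $d+1$, as they do in Katona's inequality for sets~\cite{Ka}.

\begin{cor}\label{cor:layers}
Let $\mathcal I$ be an ideal with $\diam(\mathcal I)\le d<N$. For $0\le i\le d+1$,
\[
|\mathcal I(i)|+|\mathcal I(d+1-i)|\le M_i .
\]
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:layers}]
Put $r:=N-d$ and $\mathcal Z:=\mathcal N_{r-1}(\mathcal I)\cap\mathcal S(N-i)$. By Lemma~\ref{lem:operators}(1), the operator $\nabla^{r-1}$ maps $P[\mathcal I(d+1-i)]$ into $P[\mathcal Z]$. This map is injective by Lemma~\ref{lem:injective}, so $|\mathcal I(d+1-i)|\le|\mathcal Z|$. By Lemma~\ref{lem:neighborhood}, the antipodes of the members of $\mathcal Z$ lie in $\mathcal S(i)\setminus\mathcal I(i)$. Hence $|\mathcal Z|\le M_i-|\mathcal I(i)|$.
\end{proof}

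\section{Optimality of double balls: Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:compress}, we may take $\mathcal F$ to be an ideal. Then $\id\in\mathcal F$, so $\mathcal F(k)=\varnothing$ for $k>d=2t+1$. Consequently,
\begin{equation}\label{eq:decompose}
|\mathcal F|=\sum_{i=0}^t\bigl(|\mathcal F(i)|+|\mathcal F(d+1-i)|\bigr)+|\mathcal F(t+1)|.
\end{equation}

\paragraph{First estimate: the paired layers.}
By Corollary~\ref{cor:layers}, the sum over $i$ in~\eqref{eq:decompose} is at most $\sum_{i=0}^tM_i$.

\paragraph{Second estimate: the middle layer.}
Two members of $\mathcal S(t+1)$ with disjoint inversion sets are at distance $2t+2>d$. Hence $\mathcal F(t+1)$ is intersecting. Since $2(t+1)=d+1\le N$, Theorem~\ref{thm:ekr} gives $|\mathcal F(t+1)|\le M'_t$.

\medskip
Together, these estimates give the claimed bound. A double ball of radius $t$ has size $\sum_{i=0}^tM_i+|\mathcal T_j(t+1)|=\sum_{i=0}^tM_i+M'_t$, so the bound is attained.\qed

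\medskip
When $d=2t<N$, the last term of~\eqref{eq:decompose} is absent, and the first estimate alone gives $|\mathcal F|\le|\mathcal B(\id,t)|$.

\section{Proof of Theorem~\ref{thm:ekr}}\label{sec:ekr}

We apply the inertia method of Cvetkovi\'c~\cite{Cv}, which Huang, Klurman and Pohoata~\cite{HKP} used to reprove Theorem~\ref{thm:Kleitman}. Here the required signs come from Theorem~\ref{thm:HR}, and no eigenvalues need to be computed.

For $u,v\in S_n$, the number $\langle\U u,v\rangle$ equals $1$ if $\Inv(u)\cap\Inv(v)=\varnothing$ and $\ell(u)+\ell(v)=N-1$, and equals $0$ otherwise. This condition is symmetric, so $\U$ is self-adjoint. Therefore
\[
Q(f,g):=\langle\U^{N-2k}f,g\rangle
\]
is a symmetric bilinear form on $\R\mathcal S(k)$. For $u,v\in\mathcal S(k)$, the value $Q(u,v)$ counts saturated chains from $u$ to $\bar v$ in the weak order. It is zero if $u$ and $v$ share an inversion. Hence $Q$ vanishes identically on the span $\R\mathcal A$ of $\mathcal A$.

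For $0\le j\le k$, let $K_j$ be the kernel of $\U^{N-2j+1}$ on $\R\mathcal S(j)$. Then $K_0=\R\mathcal S(0)$. For $j\ge1$, Theorem~\ref{thm:HR}(1) at level $j-1$ shows that $\U$ is injective on $\R\mathcal S(j-1)$ and that $\R\mathcal S(j)=K_j\oplus\U\R\mathcal S(j-1)$. It follows that
\[
\R\mathcal S(k)=\bigoplus_{j=0}^k\U^{k-j}K_j,\qquad
\dim\U^{k-j}K_j=M_j-M_{j-1}=M'_j-M'_{j-2},
\]
where coefficients with negative index are zero. For $f\in K_i$ and $g\in K_j$ with $i\le j$, we have
\[
Q(\U^{k-i}f,\U^{k-j}g)=\langle f,\U^{N-i-j}g\rangle .
\]
If $i<j$, this is zero because $N-i-j\ge N-2j+1$. If $i=j$ and $f=g\ne0$, it has sign $(-1)^j$ by Theorem~\ref{thm:HR}(2). Thus $(-1)^kQ$ is positive definite on
\[
W:=\bigoplus_{\substack{0\le j\le k\\ k-j\text{ even}}}\U^{k-j}K_j .
\]
In particular, $\R\mathcal A\cap W=\{0\}$. We conclude that
\[
|\mathcal A|\le M_k-\dim W=\sum_{\substack{0\le j\le k\\ k-j\text{ odd}}}(M'_j-M'_{j-2})=M'_{k-1}.
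\]
Stars are intersecting and have this size, so the bound is attained.\qed

\section{Proof of Theorem~\ref{thm:HR}}\label{sec:HR}

We realize $\U$ as multiplication by a divisor class on a smooth projective variety, in such a way that $\langle\cdot,\cdot\rangle$ becomes the intersection form. The class need not be ample, so we use an extension of the classical Hodge--Riemann relations.

Let $Y$ be an irreducible smooth complex projective variety of dimension $N$. A morphism $\pi$ from $Y$ to a projective variety is \emph{semismall} onto its image if, for every $a\ge0$, the points whose fiber has dimension $a$ form a set of dimension at most $N-2a$. The following is a theorem of de~Cataldo and Migliorini~\cite[Theorem~2.3.1]{dCM}, stated for the classes that we need.

\begin{theorem}[\cite{dCM}]\label{thm:dCM}
Suppose that $\pi$ is semismall onto its image, and let $\eta$ be the first Chern class of the pullback of an ample line bundle. For $0\le k\le N/2$, multiplication by $\eta^{N-2k}$ is a bijection $H^{2k}(Y;\R)\to H^{2N-2k}(Y;\R)$. Moreover, if $0\ne\alpha\in H^{2k}(Y;\R)$ has Hodge type $(k,k)$ and $\eta^{N-2k+1}\alpha=0$, then
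\[
(-1)^k\int_Y\eta^{N-2k}\alpha^2>0.
\]
\end{theorem}

Fix coordinate subspaces $\C^1\subset\C^3\subset\dots\subset\C^{2n-1}$, and let
\[
Y:=\{0=V_0\subset V_1\subset\dots\subset V_n:\ \dim V_i=i,\ V_i\subseteq\C^{2i-1}\text{ for }1\le i\le n\}.
\]
Let $\pi$ send a flag to $V_n$, viewed as a point of the Grassmannian of $n$-spaces in $\C^{2n-1}$. This is a resolution of the staircase Schubert variety, of the kind constructed by Zelevinsky~\cite{Ze}.

Given $V_{i-1}$, choosing $V_i$ amounts to choosing a line in the $i$-dimensional space $\C^{2i-1}/V_{i-1}$. Thus $Y$ is a tower of projective bundles with fibers $\mathbb P^0,\dots,\mathbb P^{n-1}$. In particular, it is irreducible, smooth and projective of dimension $N=\binom n2$. We also write $V_i$ for the tautological bundles, and put
\[
y_i:=-c_1(V_i/V_{i-1}),\qquad\eta:=y_1+\dots+y_n=-c_1(V_n).
\]
Then $\eta$ is the pullback under $\pi$ of the Pl\"ucker class. By the projective bundle theorem, the monomials $y_1^{b_1}\cdots y_n^{b_n}$ with $0\le b_i\le i-1$ form a basis of $H^*(Y;\R)$. Hence every class in $H^{2k}(Y;\R)$ has type $(k,k)$.

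The first claim belongs to the theory in~\cite{Ze}, and we verify it directly.

\begin{claim}\label{claim:semismall}
The morphism $\pi$ is semismall onto its image.
\end{claim}

\begin{poc}
For $V\in\pi(Y)$, put $Z_i:=V\cap\C^{2i-1}$ and $a_i:=\dim Z_i-i\ge0$. Then $a_n=0$, and we set $Z_0:=0$ and $a_0:=0$. A point of $\pi^{-1}(V)$ is obtained by choosing successively a line in each of the spaces $Z_i/V_{i-1}$, which have dimension $a_i+1$. So the fiber has dimension $\sum_ia_i$.

Now fix the sequence $(a_i)$. The space $V=Z_n$ is obtained by choosing successively the subspaces $Z_i/Z_{i-1}$ of $\C^{2i-1}/Z_{i-1}$. The $i$th of these has dimension $1+a_i-a_{i-1}$ and codimension $i-1-a_i$. Hence the spaces $V$ with the given sequence form a set of dimension at most
\[
\sum_{i=1}^n(1+a_i-a_{i-1})(i-1-a_i)=N-2\sum_{i=1}^na_i-\frac12\sum_{i=1}^n(a_i-a_{i-1})^2\le N-2\sum_{i=1}^na_i .
\]
Here we used $a_0=a_n=0$, which gives
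\[
\sum_{i=1}^n(i-1)(a_i-a_{i-1})=-\sum_{i=1}^na_i,\qquad
\sum_{i=1}^na_i(a_i-a_{i-1})=\frac12\sum_{i=1}^n(a_i-a_{i-1})^2.
\]
There are only finitely many sequences $(a_i)$, so the claim follows.
\end{poc}

To connect $Y$ with permutations, we invert the variables of the Schubert polynomials. Define a linear map $\Phi:P\to H^*(Y;\R)$ by
\[
\Phi(x_1^{a_1}\cdots x_n^{a_n}):=\prod_{i=1}^ny_{n+1-i}^{\,n-i-a_i}.
\]
It takes one monomial basis to the other, so it is bijective. For a Laurent polynomial $g$ in $x_1,\dots,x_n$, let $J(g)$ be the coefficient of $(x_1\cdots x_n)^{n-1}$ in $g\prod_{i<j}(x_j-x_i)$. Put $\theta:=x_1^{-1}+\dots+x_n^{-1}$.

\begin{claim}\label{claim:integral}
For $f,g\in P$ and $h\ge0$, we have $\int_Y\eta^h\,\Phi(f)\Phi(g)=J(\theta^hfg)$.
\end{claim}

\begin{poc}
The $i$th step of the tower is the bundle of lines in $\C^{2i-1}/V_{i-1}$. This vector bundle has rank $i$ and total Segre class $c(V_{i-1})=\prod_{l<i}(1-y_l)$. Pushing forward $y_i^{i-1+j}$ along this step gives the $j$th Segre class, which is zero for $j<0$; see~\cite[Sections~3.1 and~3.2]{Fu}. Equivalently, the pushforward of a polynomial $G$ in $y_1,\dots,y_i$ is the coefficient of $y_i^{i-1}$ in the formal Laurent polynomial $G\prod_{l<i}(1-y_l/y_i)$. Applying this for $i=n,\dots,1$ gives
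\[
\int_YG(y_1,\dots,y_n)=\bigl[y_1^0y_2^1\cdots y_n^{n-1}\bigr]\ G\prod_{l<i}\Bigl(1-\frac{y_l}{y_i}\Bigr),
\]
where square brackets denote coefficient extraction.

On the right-hand side, make the formal substitution $y_{n+1-i}=x_i^{-1}$. The monomial in brackets becomes $x^{-\rho}$. The polynomials defining $\Phi(f)$, $\Phi(g)$ and $\eta$ become $x^{-\rho}f$, $x^{-\rho}g$ and $\theta$. Thus the integral in the claim equals
\[
[x^\rho]\ \theta^hfg\prod_{i<j}\Bigl(1-\frac{x_i}{x_j}\Bigr).
\]
Multiplying both $x^\rho$ and the Laurent polynomial by $\prod_jx_j^{j-1}$ shows that this is $J(\theta^hfg)$.
\end{poc}

The classes $\gamma_u:=\Phi(f_u)\in H^{2\ell(u)}(Y;\R)$, for $u\in S_n$, form a basis of $H^*(Y;\R)$. Their intersection numbers detect disjointness of inversion sets.

\begin{claim}\label{claim:pairing}
Let $h\in\{0,1\}$ and $\ell(u)+\ell(v)=N-h$. Then
\[
\int_Y\eta^h\gamma_u\gamma_v=
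\begin{cases}1,&\text{if }\Inv(u)\cap\Inv(v)=\varnothing,\\0,&\text{otherwise.}\end{cases}
\]
\end{claim}

\begin{poc}
Since $\theta$ is symmetric, the definition of $J$ gives $J(\theta^h\,wg)=\sgn(w)J(\theta^hg)$ for all $w\in S_n$. Averaging over $w$ and using (S2), we see that for a polynomial $g$ the value $J(\theta^hg)$ depends only on $\partial_{w_0}g$.

The polynomial $\partial_if$ is fixed by $s_i$, so
\[
\partial_i\bigl((\partial_if)g\bigr)=(\partial_if)(\partial_ig)=\partial_i(f\,\partial_ig).
\]
As $\partial_{w_0}=\partial_{w_0s_i}\partial_i$, it follows that $\partial_{w_0}((\partial_if)g)=\partial_{w_0}(f\,\partial_ig)$. Moving the factors of $\partial_{u^{-1}}$ across one at a time gives
\[
\partial_{w_0}(f_uf_v)=\partial_{w_0}\bigl(x^\rho\cdot\partial_u\partial_{v^{-1}}x^\rho\bigr).
\]
By Claim~\ref{claim:integral}, therefore,
\begin{equation}\label{eq:pairing}
\int_Y\eta^h\gamma_u\gamma_v=J\bigl(\theta^hx^\rho\cdot\partial_u\partial_{v^{-1}}x^\rho\bigr).
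\end{equation}

If $u$ and $v$ share an inversion, then $\ell(uv^{-1})=\Delta(u,v)<\ell(u)+\ell(v)$. So $\partial_u\partial_{v^{-1}}=0$ by (S1), and the integral vanishes. Otherwise $\partial_u\partial_{v^{-1}}x^\rho=\partial_{uv^{-1}}x^\rho$ is a Schubert polynomial of degree $h$.

For $h=0$ this polynomial is $1$. The integral is then $J(x^\rho)=1$, because $\prod_jx_j^{j-1}$ has coefficient $1$ in $\prod_{i<j}(x_j-x_i)$.

For $h=1$ the polynomial is $x_1+\dots+x_m$ for some $m\ge1$. If $j\ge2$, then $x_jx^\rho$ is fixed by $s_{j-1}$, so $J(\theta x_jx^\rho)=0$. Hence~\eqref{eq:pairing} equals
\[
J(\theta x_1x^\rho)=\sum_{i=1}^nJ(x_1x^\rho/x_i).
\]
For $i\ne1$, the exponent of $x_1$ in $x_1x^\rho/x_i$ is $n$, so that term is zero. The remaining term is $J(x^\rho)=1$.
\end{poc}

Two inversion sets of total size $N$ are disjoint exactly when they are complementary. The case $h=0$ of Claim~\ref{claim:pairing} thus gives
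\[
\int_Y\gamma_u\gamma_v=\langle u,v\rangle\qquad\text{for all }u,v\in S_n.
\]
Consequently, for $\ell(w)=\ell(u)+1$, the coefficient of $\gamma_w$ in $\eta\gamma_u$ is $\int_Y\eta\gamma_u\gamma_{\bar w}$. By the case $h=1$, this coefficient is $1$ if $\Inv(u)\subseteq\Inv(w)$, and $0$ otherwise.

We have shown that the linear isomorphism $u\mapsto\gamma_u$ takes $\R\mathcal S(k)$ to $H^{2k}(Y;\R)$, the form $\langle\cdot,\cdot\rangle$ to the intersection form, and $\U$ to multiplication by $\eta$. Both parts of Theorem~\ref{thm:HR} now follow from Claim~\ref{claim:semismall} and Theorem~\ref{thm:dCM}.\qed

\section{Proof of Proposition~\ref{prop:nonunique}}\label{sec:nonunique}

Write $N=2k+1$, so that $d=2t+1$ with $t=k-1$. The permutations whose only descent is at position $\lfloor n/2\rfloor$ realize every length from $1$ to $\lfloor n^2/4\rfloor$, and $k+1\le\lfloor n^2/4\rfloor$. Let $z\in\mathcal S(k+1)$ be the inverse of such a permutation. Then $z$ has exactly one lower cover $v$ in the weak order. Put $u:=\bar z\in\mathcal S(k)$. The only member of $\mathcal S(k)$ whose inversion set is disjoint from $\Inv(u)$ is $v$.

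Choose $i$ with $z(i)>z(i+1)$, so that $u\notin\mathcal T_i(k)$, and let
\[
\mathcal F:=\mathcal B(\id,t)\cup\bigl(\mathcal T_i(k)\setminus\{v\}\bigr)\cup\{u\}.
\]
The layer $\mathcal F(k)$ is intersecting, so $\diam(\mathcal F)\le2k-1=d$. Also $|\mathcal F|\ge|\mathcal B(\id,s_i,t)|$. Hence $\mathcal F$ attains the bound in Theorem~\ref{thm:main}.

Suppose that $\mathcal F$ is a double ball. By its size, the radius is $t$. A ball $\mathcal B(c,t)$ contains a permutation of length $\min\{N,\ell(c)+t\}$, whereas all members of $\mathcal F$ have length at most $t+1<N$. So both centers have length at most $1$, and $\mathcal F=\mathcal B(\id,s_j,t)$ for some $j$. Since $u\in\mathcal T_j(k)$, we have $j\ne i$. Moreover,
\begin{equation}\label{eq:twostars}
\mathcal T_i(k)\setminus\mathcal T_j(k)\subseteq\{v\}.
\end{equation}

Write $[m]_q:=1+q+\dots+q^{m-1}$. By decomposing $S_n$ into cosets of the subgroup generated by $s_i$ and $s_j$, we find that $\sum_m|\mathcal T_i(m)\setminus\mathcal T_j(m)|\,q^m$ equals
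\[
q\,(1+q^2)[3]_q\prod_{m=5}^n[m]_q\quad\text{if }|i-j|\ge2,
\qquad
q\,[2]_q[4]_q\prod_{m=5}^n[m]_q\quad\text{if }|i-j|=1.
\]
In both cases this is $q[5]_q$ times a polynomial of degree $N-6$ whose coefficients are all positive integers. Hence the coefficient of $q^m$ is at least $2$ for $2\le m\le N-2$. Taking $m=k$ contradicts~\eqref{eq:twostars}.\qed

\end{document}
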